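# Critical attractor and reduction of the twist in an approximate renormalization for Hamiltonian systems with three degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously an approximate renormalization for the breakup of the *spiral mean* torus: the three-resonance scheme of Chandre and MacKay, in which the twist is renormalized nonlinearly. For isoenergetically degenerate Hamiltonians with a potential perturbation, and almost every twist direction, we prove that the whole critical surface converges to a *strange nonchaotic attractor*. The attractor has eight ergodically permuted branches and correlation dimension one. For nondegenerate Hamiltonians, a matrix monotonicity explains why the Hessian drops to rank one at criticality. We obtain the rate of this reduction and prove that it leads to the same attractor for most weakly nondegenerate twists. We also exhibit a critical fixed point at which the reduction fails. The attractor and the reduction were previously known only from numerical work on a related truncation.

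## I. INTRODUCTION

With two degrees of freedom, the breakup of the golden mean torus is described by a fixed point of a renormalization transformation [1–3]. Its existence was proved by Koch with computer assistance [4]. With three degrees of freedom the natural test case is the spiral mean torus. The matrix that generates its resonances has complex eigenvalues, so the direction of the twist rotates from one scale to the next. Numerical work on this torus found no simple self-similarity [5].

MacKay, Meiss and Stark [6] extended the Escande–Doveil scheme [2] to this case at lowest order, and obtained a rotation on the critical surface. Chandre and Jauslin [7] included the renormalization of the twist and observed a nonperiodic attractor. Chandre, Jauslin, Benfatto and Celletti [8] then made two numerical observations:

- The attractor is strange and nonchaotic in the sense of Ref. [9]. It has eight branches, and its correlation dimension is roughly one.
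- On the critical surface, and only there, a Hessian of rank two degenerates to rank one. They left the mechanism open.

Chandre and MacKay [10] later gave a more economical version of the elementary step, in which the angle-dependent quadratic terms are dropped. They iterated it for a totally real cubic frequency and expected a strange nonchaotic attractor for the spiral mean. Renormalizations with many Fourier modes reproduce the breakup threshold [11] and show cusps in the critical surface [12]. These studies are numerical, and we know of no proof of either observation in any scheme.

In this article we prove versions of both for the scheme of Ref. [10] and its extension to Hessians of rank two. The attractor is constructed globally (Theorem 2), and its ergodic and spectral properties are determined (Theorem 4). The reduction of the rank follows from an exact monotonicity (Theorem 1). Weakly nondegenerate twists and weakly action-dependent amplitudes lead to the same attractor (Theorem 3).

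The theorems concern this approximate transformation. They do not cover the exact renormalization, nor the map of Ref. [8] itself, which retains the angle-dependent quadratic terms.

Several tools are borrowed. Logarithmic amplitudes, and the link between vanishing couplings and cusps, go back to the lowest order scheme [6]. The contraction in Lemma 1 is a variant of the Paley–Ursell inequality for the Jacobi–Perron algorithm [13]. The treatment of the signs follows the method of Veech for step cocycles [14]. Vanishing multipliers also underlie the strange attractors of Refs. [9,15].

We consider the Hamiltonians

$$H=\boldsymbol\omega_0\cdot\mathbf A+\tfrac12\mathbf A\cdot M\mathbf A+\sum_{k=1}^3(f_k+\mathbf g_k\cdot\mathbf A)\cos(\boldsymbol\nu_k\cdot\boldsymbol\varphi),\tag{1.1}$$

with $(\mathbf A,\boldsymbol\varphi)\in\mathbb R^3\times\mathbb T^3$, $\boldsymbol\omega_0=(\sigma^2,\sigma,1)$, and $\sigma\approx1.3247$ the real root of $\sigma^3=\sigma+1$. The resonances $\boldsymbol\nu_1,\boldsymbol\nu_2,\boldsymbol\nu_3$ are the standard basis vectors, and $\boldsymbol\nu_{k+3}=\boldsymbol\nu_k-\boldsymbol\nu_{k+2}$. The small denominators are $w_k=\boldsymbol\omega_0\cdot\boldsymbol\nu_k=\sigma^{3-k}$.

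Let $N$ be the matrix with $N\boldsymbol\nu_k=\boldsymbol\nu_{k+1}$. Its transpose $\tilde N$ has the eigenvector $\boldsymbol\omega_0$, with eigenvalue $1/\sigma$. It also has the eigenvector $\boldsymbol\Omega^{(1)}+i\boldsymbol\Omega^{(2)}=(\zeta,\zeta^2,\zeta^3)$, with eigenvalue $\zeta=\sqrt\sigma e^{i\alpha}$, where $\zeta^2+\sigma^2\zeta+\sigma=0$ and $0<\alpha<\pi$. The ratio $\alpha/\pi$ is irrational: a real power $\zeta^n$, $n\ge1$, would lie in $\mathbb Q(\zeta)\cap\mathbb R=\mathbb Q$ and be a unit of modulus larger than one.

The $\boldsymbol\omega_0$-direction is contracted by $\tilde N$. As in Ref. [8], we therefore let $M$ and $\mathbf g_k$ act only on the two variables $\boldsymbol\Omega^{(i)}\cdot\mathbf A$. Then $M$ is a $2\times2$ matrix, which we take nonnegative and of trace one, and $\boldsymbol\nu_k$ acts through the plane vector

$$\sigma^{k/2}e_k,\qquad e_k=(\cos k\alpha,\sin k\alpha).$$

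The Hamiltonian is isoenergetically degenerate when $\det M=0$.

The scheme rests on two approximations:

a] The elimination is carried out to second order, and only the three main resonances are kept.

b] Angle-dependent terms that are quadratic in the actions are dropped. The mean value of the quadratic term is kept.

## II. RENORMALIZATION TRANSFORMATION

One iteration of the transformation $\mathcal R$ has five steps.

1] The mode $\boldsymbol\nu_1$ is removed by the Lie transformation generated by $(S_0+\mathbf y\cdot\mathbf A)\sin(\boldsymbol\nu_1\cdot\boldsymbol\varphi)$, with

$$S_0=-f_1/w_1,\qquad \mathbf y=-(\mathbf g_1+S_0M\boldsymbol\nu_1)/w_1 .$$

The first order remainder $(\mathbf y\cdot\mathbf A)(\boldsymbol\nu_1\cdot M\mathbf A)\cos(\boldsymbol\nu_1\cdot\boldsymbol\varphi)$ is dropped by b]. At second order the mean quadratic term increases by

$$\tfrac14\,\boldsymbol\nu_1\cdot\partial_{\mathbf A}\big[(\mathbf y\cdot\mathbf A)^2(\boldsymbol\nu_1\cdot M\mathbf A)\big],\tag{2.1}$$

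and the mode $\boldsymbol\nu_4$ appears with amplitude

$$\tfrac12\big[(S_0+\mathbf y\cdot\mathbf A)\,\boldsymbol\nu_1\cdot\mathbf g_3+(f_3+\mathbf g_3\cdot\mathbf A)\,\boldsymbol\nu_3\cdot\mathbf y\big].\tag{2.2}$$

2] A translation of the actions restores the linear term $\boldsymbol\omega_0\cdot\mathbf A$.

3] The map $(\mathbf A,\boldsymbol\varphi)\mapsto(N^{-1}\mathbf A,\tilde N\boldsymbol\varphi)$ relabels the resonances.

4] The energy is multiplied by $\sigma$.

5] The actions are rescaled so that $\operatorname{tr}M=1$ again.

Steps 3–5 only change the frame and the units, and it is convenient to undo them. After $k-1$ iterations the Hamiltonian is then described by a matrix $M_k$ and by the amplitudes of $\boldsymbol\nu_k,\boldsymbol\nu_{k+1},\boldsymbol\nu_{k+2}$. The rescaling factor of Step 5 is

$$\lambda_k=\sigma^2\operatorname{tr}M_{k+1}/\operatorname{tr}M_k .$$

Normalizing the $3\times3$ Hessian instead, as in Ref. [8], changes $\lambda_1\cdots\lambda_k$ by a bounded factor.

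### A. Isoenergetically degenerate Hamiltonians

Let $M_k=D_k\,\Omega\otimes\Omega$ and $\mathbf g_k=g_k\Omega$, with $\Omega=(\cos\theta,-\sin\theta)$ and $D_1=1$. The angle $\theta$ is taken modulo $\pi$. We put

$$\theta_k=\theta+k\alpha,\qquad c_k=\cos\theta_k=\Omega\cdot e_k,\qquad \beta_k=\sigma^{k/2}c_k .$$

With $y_k=(D_k\beta_kf_k/w_k-g_k)/w_k$, Eqs. (2.1) and (2.2) give

$$\begin{aligned}
f_{k+3}&=\tfrac12(\beta_{k+2}y_kf_{k+2}-\beta_kf_kg_{k+2}/w_k),\\
g_{k+3}&=\tfrac12(\beta_k+\beta_{k+2})y_kg_{k+2},\\
D_{k+1}&=(1+t_k)D_k,\qquad t_k=\tfrac32a_k^2,\qquad a_k=\beta_ky_k .
\end{aligned}\tag{2.3}$$

This is the operator $\mathcal R_L$ of Ref. [10], Eqs. (2.4)–(2.6). The potential perturbations, $g_k=0$, form an invariant subspace. *We work in this subspace everywhere except in Theorem 3(iii).*

There $a_k=f_kD_k\beta_k^2/w_k^2$ and $f_{k+3}/f_{k+2}=\sigma a_kc_{k+2}/(2c_k)$. Hence, with $K=\sigma^4/2\approx1.5398$,

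$$a_{k+3}=K(1+t_{k+2})\,a_ka_{k+2}\,\frac{c_{k+3}^2}{c_kc_{k+2}} .\tag{2.4}$$

We set

$$x_k=\log|a_k|,\qquad \ell(x)=\log(1+\tfrac32e^{2x}),\qquad \psi(x)=x+\ell(x).$$

The function $\ell$ is convex and $1<\psi'<3$. Equation (2.4) becomes

$$x_{k+3}=x_k+\psi(x_{k+2})+\Phi_k,\tag{2.5}$$

with $\Phi_k=\Phi(\theta_k)$ and

$$\Phi(\theta)=\log\left|\frac{K\cos^2(\theta+3\alpha)}{\cos\theta\,\cos(\theta+2\alpha)}\right| .$$

### B. General quadratic Hamiltonians

Now let $M_1$ be any nonnegative matrix of trace one, and put $a_k=\sigma^kf_k\,(e_k\cdot M_ke_k)/w_k^2$. Equations (2.1) and (2.2) give

$$M_{k+1}=M_k+t_k\frac{M_ke_k\otimes M_ke_k}{e_k\cdot M_ke_k},\qquad
f_{k+3}=\frac{\sigma^{k+1}}{2w_k^2}f_kf_{k+2}\;e_k\cdot M_ke_{k+2}.\tag{2.6}$$

The denominator cancels against $t_k=\frac32a_k^2$, so this map is polynomial in $(f,M)$.

We define $D_k=\prod_{j<k}(1+t_j)$ and

$$Q_k=M_k/D_k,\qquad P_k=e_k\cdot Q_ke_k,\qquad R_k=e_k\cdot Q_ke_{k+2}.$$

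Every symmetric $2\times2$ matrix and unit vector $e$ satisfy $(e\cdot Me)M=Me\otimes Me+(\det M)\,e^\perp\otimes e^\perp$. Therefore

$$Q_{k+1}=Q_k-\frac{t_k}{1+t_k}\,\frac{\det Q_k}{P_k}\;e_k^\perp\otimes e_k^\perp,\qquad
\det Q_k=\frac{\det M_1}{D_k}.\tag{2.7}$$

Since $f_{k+3}/f_{k+2}=\sigma a_kR_k/(2P_k)$, the amplitudes again satisfy Eq. (2.5), now with

$$\Phi_k=\log\left|\frac{K\,R_kP_{k+3}}{P_kP_{k+2}}\right| .\tag{2.8}$$

The degenerate case is $Q_k\equiv\Omega\otimes\Omega$.

## III. RENORMALIZATION FLOW

We call an orbit *critical* if $x_k=o(k)$, that is, if its amplitudes neither decay nor grow exponentially. Theorem 2 shows that, at a typical fixed $\theta$, these are exactly the orbits that separate convergence from divergence.

We call $\theta$ *regular* if no $c_k$, $k\in\mathbb Z$, vanishes and $\log|c_k|=o(|k|)$. For $0<\gamma\le\frac12$, the sets

$$G_\gamma=\{\theta:\ |c_k|\ge\gamma(1+|k|)^{-2}\text{ for all }k\in\mathbb Z\}$$

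consist of regular angles, and their complements have measure $O(\gamma)$. So almost every angle is regular.

One inequality is used repeatedly. For $j=1,2$, let $\bar x_j$ solve $x+j\ell(x)=-\log K$. Convexity of $\ell$ gives

$$\ell(x)\ge\ell(\bar x_j)+\mu_j\,[\,x+j\ell(x)+\log K\,],\qquad \mu_j=\frac{\ell'(\bar x_j)}{1+j\ell'(\bar x_j)}>0.\tag{3.1}$$

The numbers $\frac{\sqrt2}3\cdot\frac43$ and $\frac1{\sqrt6}\cdot\frac{25}{16}$ are both smaller than $1/K\approx0.649$. It follows that

$$\ell(\bar x_1)>\log\tfrac43,\qquad \ell(\bar x_2)>\log\tfrac54 .\tag{3.2}$$

### A. Reduction to degenerate Hamiltonians

**Theorem 1.** *Let $\det M_1>0$.*

*(i) The matrices $Q_k$ decrease to a limit $Q_\infty\ge0$. This limit has rank two if and only if $\sum a_k^2<\infty$.*

*(ii) On every critical orbit $\det Q_k=O((4/5)^k)$, so $Q_\infty$ has rank at most one.*

*(iii) Suppose the orbit is critical and $Q_\infty\ne0$, so that $Q_\infty$ is a multiple of $\Omega\otimes\Omega$ for some angle $\theta$. Then $M_k/\operatorname{tr}M_k\to\Omega\otimes\Omega$ and*

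$$\det\frac{M_k}{\operatorname{tr}M_k}\sim\frac{\det M_1}{\operatorname{tr}Q_\infty}\prod_{j<k}\frac{\sigma^2}{\lambda_j}.\tag{3.3}$$

*If $\theta$ is regular, then $Q_k-Q_\infty$ and $\Phi_k-\Phi(\theta_k)$ tend to zero exponentially.*

*Proof.* Part (i) follows from Eq. (2.7).

For (ii), Eq. (2.6) gives $M_k\le M_{k+2}$, that is, $Q_k\le(1+t_k)(1+t_{k+1})Q_{k+2}$. By the Cauchy–Schwarz inequality, $R_k^2\le(1+t_k)(1+t_{k+1})P_kP_{k+2}$. Hence

$$\Phi_k\le\log K+\tfrac12[\ell(x_k)+\ell(x_{k+1})]+\log P_{k+3}-\tfrac12\log(P_kP_{k+2}).$$

Sum Eq. (2.5) over $k\le n$. The terms in $\log P$ telescope to a constant plus $\log P_{n+3}+\frac12\log(P_{n+1}P_{n+2})$, which is nonpositive because $P_k\le1$. The other boundary terms are $o(n)$. We obtain

$$\sum_{k\le n}[x_k+2\ell(x_k)+\log K]\ge-o(n).$$

By Eqs. (3.1) and (3.2), $D_n\ge(5/4)^n$ for large $n$. This proves (ii).

For (iii), we have $\prod_{j<k}(\lambda_j/\sigma^2)=\operatorname{tr}M_k=D_k\operatorname{tr}Q_k$. Together with Eq. (2.7), this gives Eq. (3.3). Since $Q_j\ge Q_\infty$, we have $P_j\ge c_j^2\operatorname{tr}Q_\infty$, and so

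$$\|Q_k-Q_\infty\|\le\sum_{j\ge k}\frac{\det Q_j}{c_j^2\operatorname{tr}Q_\infty}.$$

For regular $\theta$ the right side is exponentially small, while $|c_k|=e^{o(k)}$. The last claim then follows from Eq. (2.8). ∎

The mechanism is thus the following. Each elimination subtracts a positive matrix of rank one from $Q_k$. Below threshold the subtractions die out before $Q_k$ becomes singular. At threshold they continue until the determinant is exhausted.

If the mean rescaling $3.1479$ of Ref. [8] is inserted in Eq. (3.3), the product is about $10^{-5}$ after twenty iterations. This is the size of the deviation from degeneracy reported there. The comparison is only indicative, since the truncations differ.

The hypothesis $Q_\infty\ne0$ cannot be removed.

**Proposition.** *$\mathcal R$ has a critical fixed point with $\det M>0$. At this point $Q_\infty=0$.*

*Proof.* Identify the plane, with the metric $M_k$ and its orientation, with $\mathbb C$. Let $\tau_k=\xi_k+i\eta_k$ be the quotient of $\sqrt\sigma\,e_{k+1}$ by $e_k$. Equation (2.6) stretches the direction $e_k$ by $s_k=\sqrt{1+t_k}$. Using $\zeta^2=-\sigma^2\zeta-\sigma$, we find

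$$\tau_{k+1}=-\sigma^2-\frac{\sigma}{\xi_k+i\eta_k/s_k},\qquad
a_{k+3}=-\frac{\sigma^3}2(1+\sigma\xi_k)(s_{k+2}^2\xi_{k+2}^2+\eta_{k+2}^2)\,a_ka_{k+2}.$$

For constant $s$, the first equation has the constant solution $\xi=-\sigma^2/(1+s)$, $\eta^2=\sigma s-s^2\xi^2$. Here $\eta^2>0$ because $\sigma^3<4$. With $a=-\sqrt{2(s^2-1)/3}$, the second equation becomes

$$K\sqrt{\tfrac23(s^2-1)}\;\frac{s(s-\sigma)}{1+s}=1 .$$

The left side increases from $0$ to $\infty$ on $s>\sigma$, so a solution exists. Along it $\operatorname{tr}M_k=s^{k-1}$ and $D_k=s^{2(k-1)}$, hence $Q_k\to0$. ∎

### B. Trivial attractor

The normalized amplitudes $u_k=\sigma^kf_k\operatorname{tr}M_k/w_k^2$ satisfy $|a_k|\le|u_k|$. Equations (2.6) and (2.7) give

$$|u_{k+3}|\le K(1+\tfrac32u_{k+2}^2)\,|u_ku_{k+2}| .$$

Once three consecutive $|u_k|$ are below $1/3$, we have $|u_{k+3}|\le1.8\,|u_ku_{k+2}|$ from then on, and $u_k\to0$ doubly exponentially.

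The domain $\mathcal D$ on which $u_k\to0$ is therefore open in $(f,M)$ and contains no critical orbit. In $\mathcal D$ the matrix $M_k$ converges and keeps its rank, and $\lambda_k\to\sigma^2$. In the renormalized frame the orbit approaches a circle of integrable Hamiltonians, on which $\mathcal R$ acts as a rotation.

Consider the degenerate case with $\theta=\pi/2-n\alpha$, $n\ge1$. Then $c_n=0$, so $f_{n+3}=0$ by Eq. (2.6), and all later amplitudes vanish. *For this dense set of angles, every Hamiltonian belongs to $\mathcal D$.*

### C. Critical attractor

We now consider degenerate Hamiltonians, with state $(\theta_k;a_k,a_{k+1},a_{k+2})$. Brackets denote the mean over $\theta$.

**Theorem 2.** *There is an integrable function $X$, defined at all regular angles, such that*

$$\Lambda=\big\{(\theta;\ \pm e^{X(\theta)},\ \pm e^{X(\theta+\alpha)},\ \pm e^{X(\theta+2\alpha)})\big\}$$

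*is invariant and has the following properties.*

*(i) Threshold. For regular $\theta$ and $f_1f_2f_3\neq0$, the family $\varepsilon(f_1,f_2,f_3)$, $\varepsilon>0$, has exactly one critical value $\varepsilon_c(\theta)$. For $\varepsilon<\varepsilon_c$ the Hamiltonian lies in $\mathcal D$. For $\varepsilon>\varepsilon_c$, $|a_k|\to\infty$ doubly exponentially.*

*(ii) Attraction. On every critical orbit with regular $\theta$, $x_k-X(\theta_k)\to0$ exponentially.*

*(iii) Exponents. The three Lyapunov exponents of the amplitudes on $\Lambda$ satisfy $\kappa>0>\kappa_2\ge\kappa_3$, with $0.382<\kappa<1.133$. For almost every $\theta$, all critical orbits have the same mean rescaling $\lambda=\lim(\lambda_1\cdots\lambda_k)^{1/k}$, and*

$$\lambda=\sigma^2e^{\langle\ell\circ X\rangle}=\frac2{\sigma^2}\,e^{-\langle X\rangle}>\frac43\sigma^2 .$$

*For almost every $\theta$, the first $k$ with $|x_k(\varepsilon)-x_k(\varepsilon_c)|\ge1$ is asymptotic to $\kappa^{-1}\big|\log|\varepsilon-\varepsilon_c|\big|$ as $\varepsilon\to\varepsilon_c$.*

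*(iv) Strangeness. Both $\Lambda$ and $\varepsilon_c$ are essentially unbounded over every interval of angles. Nevertheless, the measure on $\Lambda$ that is uniform in $\theta$ and in the signs has correlation dimension one.*

Thus $\Lambda$ is nowhere piecewise differentiable, and it has no positive exponent within the critical surface. The proof rests on two lemmas.

**Lemma 1.** *There are constants $C$ and $\rho<1$ with the following property. Let $b_k\in[1,3]$ and $d_k=o(k)$. For given $v_1,v_2$, the recursion*

$$v_{k+3}=v_k+b_kv_{k+2}+d_k,\qquad k\ge1,\tag{3.4}$$

*has exactly one solution with $v_k=o(k)$. This solution satisfies*

$$|v_k|\le C\Big[\rho^k(|v_1|+|v_2|)+\sum_{j\ge1}\rho^{|k-j|}|d_j|\Big].\tag{3.5}$$

*Proof.* The map $(p_k)\mapsto\big(1/(b_k+p_{k+1}p_{k+2})\big)$ is continuous on $[\frac14,1]^{\mathbb N}$ and takes values in $[\frac14,\frac{16}{17}]^{\mathbb N}$. By the Schauder–Tychonoff theorem it has a fixed point $(p_k)$. Define

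$$W_k=v_{k+2}+p_kp_{k+1}v_{k+1}+p_kv_k .$$

Equation (3.4) gives $W_k=p_k(W_{k+1}-d_k)$. A solution with $v_k=o(k)$ must therefore satisfy

$$W_k=-\sum_{j\ge k}p_k\cdots p_j\,d_j .\tag{3.6}$$

The case $k=1$ determines $v_3$. Conversely, with this $v_3$, Eq. (3.6) holds for all $k$.

Eliminating $v_{k+2}$ between $W_k$ and $W_{k+1}$, we get

$$v_{k+3}=p_kp_{k+1}(p_{k+2}v_k-b_kv_{k+1})+W_{k+1}-p_{k+1}p_{k+2}W_k .$$

Since $p_kb_k\ge\frac12$, the coefficients of $v_k$ and $v_{k+1}$ have total modulus

$$p_kp_{k+1}(p_{k+2}+b_k)=1-p_kb_k(1-p_{k+1})\le\tfrac{33}{34}.$$

Choose $\rho<1$ with $\rho^3>\frac{33}{34}$. Induction gives

$$|v_k|\le C\Big[\rho^k(|v_1|+|v_2|)+\sum_{j<k}\rho^{k-j}|W_j|\Big].$$

Inserting Eq. (3.6), with $p_j\le\frac{16}{17}<\rho$, yields Eq. (3.5). Its right side is $o(k)$. ∎

Let $r_b$ be the real root of $r^3=br^2+1$, so that $r_1\approx1.4656$ and $r_3\approx3.1038$. If $d_k=0$ and $v_1,v_2,v_3$ have a common sign (zeros allowed, but not all three), comparison with constant coefficients shows that $v_k$ keeps this sign. Moreover, $|v_k|$ eventually lies between positive multiples of $r_1^k$ and $r_3^k$.

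**Lemma 2.** *Let $\Phi_k=o(k)$ be any sequence. For given $x_1,x_2$, Eq. (2.5) has exactly one solution with $x_k=o(k)$. It satisfies Eq. (3.5) with $d_j=\Phi_j+\psi(0)$. The difference of two such solutions, with forcings $\Phi$ and $\Phi'$, satisfies Eq. (3.5) with $d_j=\Phi_j-\Phi'_j$. Any other choice of $x_3$ gives a solution that tends to $+\infty$ or $-\infty$ at least as fast as $r_1^k$.*

*Proof.* Write $\psi(x)=\psi(0)+b(x)x$, where $b$ is continuous with values in $[1,3]$. To a sequence $(x_k)$, associate the solution given by Lemma 1 for $b_k=b(x_{k+2})$, $d_k=\Phi_k+\psi(0)$ and the prescribed initial values. The image lies in the compact convex set defined by Eq. (3.5). The map is continuous in the product topology, by compactness and uniqueness. The Schauder–Tychonoff theorem gives a solution.

By the mean value theorem, the difference of any two solutions obeys Eq. (3.4) with $d_k=\Phi_k-\Phi'_k$. This gives the remaining claims. ∎

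*Proof of Theorem 2.* For regular $\theta$, apply Lemma 2 from the index $-n$, with zero initial values. For $n'>n$, the solution started at $-n'$ is $o(n)$ at the indices $-n$ and $-n+1$, uniformly in $n'$. By Eq. (3.5), the two solutions differ by $\rho^n\,o(n)$ at any fixed index.

They therefore converge as $n\to\infty$. By translation invariance the limit has the form $X(\theta_k)$. It solves Eq. (2.5) and satisfies

$$|X(\theta)|\le C\sum_{j\in\mathbb Z}\rho^{|j|}\big(1+|\Phi(\theta_j)|\big).$$

For $\theta,\theta'\in G_\gamma$ we have $|\Phi(\theta_j)-\Phi(\theta_j')|\le C\gamma^{-1}(1+j^2)|\theta-\theta'|$. Hence each $X(\theta+k\alpha)$ is a bounded Lipschitz function on $G_\gamma$. In particular $X$ is measurable, and it is integrable because $\Phi$ is. Part (ii) follows from Lemma 2.

(i) An orbit satisfies $x_k\to+\infty$ (respectively $-\infty$) at an exponential rate if and only if three consecutive differences $x_k-X(\theta_k)$ are positive (respectively negative). Both conditions are open in $\varepsilon$. Since $x_1,x_2,x_3$ increase strictly from $-\infty$ to $+\infty$ with $\varepsilon$, both occur.

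Some value $\varepsilon_c$ satisfies neither condition, and it is critical by Lemma 2. For $\varepsilon\ne\varepsilon_c$, the differences $x_k(\varepsilon)-x_k(\varepsilon_c)$ start with the sign of $\varepsilon-\varepsilon_c$ and grow at least like $r_1^k$. For $\varepsilon<\varepsilon_c$ this forces $u_k=a_k/c_k^2\to0$.

(iii) The linearization is Eq. (3.4) with $d_k=0$ and $b_k=\psi'(x_{k+2})$. Its exponents exist almost everywhere by Oseledets' theorem. Lemma 1 provides a two-dimensional space of solutions that decay like $\rho^k$, so $\kappa_2\le\log\rho$. Positive solutions grow at the top rate, so $\log r_1\le\kappa\le\log r_3$.

We have $\lambda_k=\sigma^2e^{\ell(x_k)}$, so (ii) and Birkhoff's theorem give the first formula for $\lambda$. Averaging Eq. (2.5) gives $\langle\psi\circ X\rangle=-\log K$, which is the second. Equations (3.1) and (3.2) give the inequality.

Now let $v_k=x_k(\varepsilon)-x_k(\varepsilon_c)$. The initial values have one sign and are comparable to $|\varepsilon-\varepsilon_c|$. For $k\ge3$ we have $|v_{k+3}|\ge2|v_k|$, so $\sum|v_k|$ stays bounded until $|v_k|$ reaches one. Up to that time the coefficients $b_k$ differ from $\psi'(X(\theta_{k+2}))$ by a sequence with bounded sum. All coefficients are nonnegative, so this changes the solution by a bounded factor. Hence $|v_k|=|\varepsilon-\varepsilon_c|\,e^{\kappa k+o(k)}$, which gives the escape time.

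(iv) Fix $\theta_*=\pi/2-n\alpha$ with $n\ge4$, and a compact set of amplitudes $(f_1,f_2,f_3)$. By Sec. III B, this set lies in $\mathcal D$ at $\theta_*$, and therefore at all nearby angles. The amplitudes of critical Hamiltonians thus tend to infinity as $\theta\to\theta_*$.

Near $\theta_*$ we have $|a_j|\ge\text{const}\cdot|f_j|$ for $j=1,2,3$, so $\max_j|a_j|\to\infty$ as well. The angles $\theta_*$ are dense, which proves unboundedness.

Finally, the probability that two points of $\Lambda$ lie within distance $r$ is at most $Cr$, since their angles must be that close. It is at least $r/C$, since $\Lambda$ contains a Lipschitz graph over a set of positive measure. ∎

### D. Universality class

We now show that $\Lambda$ also attracts Hamiltonians outside the family of Sec. III C. A nondegenerate $M_1$ of trace one is specified by $\delta=\det M_1$ and the angle $\vartheta$ of its principal axis.

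**Theorem 3.**

*(i) Every nondegenerate critical orbit with $Q_\infty\ne0$ and regular $\theta$ satisfies $x_k-X(\theta_k)\to0$ exponentially. For almost every $\theta$ its mean rescaling is $\lambda$.*

*(ii) Fix $a_1,a_2\ne0$. There are $C,c>0$ such that, for every small $\delta>0$, the following holds for all $\vartheta$ outside a set of measure $C\delta^c$. For some $a_3$, the Hamiltonian lies on the boundary of $\mathcal D$ and its orbit is of the type described in (i).*

*(iii) For almost every $\theta$ there is $h_*>0$ with the following property. Consider the map (2.3) with $f_j\ne0$ and $|g_j|\le h_*|f_j|$ for $j=1,2,3$. Then the rescaled ratio $q_k=g_kw_k/(f_kD_k\beta_k)$ tends to zero exponentially. Moreover, either $a_k\to0$, or $|a_k|\to\infty$, or $x_k-X(\theta_k)\to0$ exponentially. The last case occurs in every family $\varepsilon(f,g)$, $\varepsilon>0$.*

*Proof of (i).* Combine Theorem 1(iii) with Lemma 2. The product $\lambda_1\cdots\lambda_{k-1}=\sigma^{2(k-1)}D_k\operatorname{tr}Q_k$ then differs by a bounded factor from its value on $\Lambda$.

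*Proof of (ii).* We prescribe the limit angle $\theta\in G_\gamma$ and solve for the orbit. Constants depend only on $a_1$ and $a_2$.

Choose $c_*>0$ with $c_*(3/4)^k\le\frac12(k+3)^{-4}$ for all $k\ge1$. Let $\mathcal B$ be the complete metric space of sequences of nonnegative matrices with $\|E_k\|\le c_*\gamma^2(3/4)^k$, with the supremum distance. For $E\in\mathcal B$, put $Q_k=\Omega\otimes\Omega+E_k$. Then

$$P_k,\ |R_k|\ge\tfrac12\gamma^2(k+3)^{-4},\qquad \Phi_k-\Phi(\theta_k)=O\big(k^4(3/4)^k\big).$$

Lemma 2 gives a solution $x_k=O(\log(k/\gamma))$ with the prescribed $x_1,x_2$. The sum of the terms $\Phi(\theta_j)-\log K$ telescopes, so summing Eq. (2.5) yields

$$\sum_{j\le k}[\psi(x_j)+\log K]=O(\log(k/\gamma)).\tag{3.7}$$

Define $t_k$ and $D_k$ from this solution. By Eqs. (3.1) and (3.2), there is an exponent $p$ such that

$$T_k:=\frac{\delta\,(\operatorname{tr}Q_1)^2\,t_k}{D_{k+1}P_k}\le C\delta\gamma^{-p}(3/4)^k .\tag{3.8}$$

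The inequality (3.2) is strict, so Eq. (3.8) survives an extra error $O(\sqrt k)$ in Eq. (3.7). We choose $C$ to allow for such an error. Consider the map

$$E\longmapsto\Big(\sum_{j\ge k}T_j\,e_j^\perp\otimes e_j^\perp\Big)_{k\ge1}.\tag{3.9}$$

If $(\theta,E)\in G_\gamma\times\mathcal B$ is changed by $\Delta$, then $\Phi_k$ changes by at most $C\gamma^{-2}k^4\Delta$. By Lemma 2 the same bound holds for $x_k$, so $\log T_k$ changes by at most $C\gamma^{-2}k^5\Delta$. The map (3.9) is thus Lipschitz in $(\theta,E)$ with constant $C\delta\gamma^{-p-2}$.

Take $\gamma=\delta^{1/(2p+4)}$. For small $\delta$, the map is a contraction of $\mathcal B$ into itself. Its fixed point $E(\theta)$ has size $O(\sqrt\delta)$ and Lipschitz constant $O(\sqrt\delta)$ on $G_\gamma$.

At the fixed point,

$$\det Q_k-\det Q_{k+1}=T_kP_k=\delta(\operatorname{tr}Q_1)^2\big(D_k^{-1}-D_{k+1}^{-1}\big).$$

Both $\det Q_k$ and $D_k^{-1}$ tend to zero, so $\det Q_k=\delta(\operatorname{tr}Q_1)^2/D_k$. Hence the recursion (2.7) holds. After dividing all $Q_k$ by $\operatorname{tr}Q_1$, we have a true critical orbit with $\det M_1=\delta$ and limit angle $\theta$.

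The difference $\vartheta-\theta$ is a smooth function of $(\theta,E_1)$ that vanishes for $E_1=0$. Its Lipschitz constant on $G_\gamma$ is therefore $O(\sqrt\delta)$. The angles $\vartheta$ so obtained fill a set of measure at least $(1-C\sqrt\delta)(\pi-C\gamma)$.

It remains to approximate this Hamiltonian by points of $\mathcal D$. Repeat the construction with $\sqrt n$ added to the single term $\Phi_n$. For fixed $E$, this changes $x_k$ by some $v_k=O(\sqrt n\,\rho^{|k-n|})$. It changes Eq. (3.7) by $O(\sqrt k)$, uniformly in $n$. The new map is again a contraction, and it converges uniformly to the map (3.9) as $n\to\infty$. The new initial data thus converge to the old ones.

We have $v_1=v_2=0$, and Eq. (3.6) gives $v_3<0$ and $W_n\le-\sqrt n/4$. By Eq. (3.4), $|v_k|\le|v_{k+1}|\le4|v_k|$ for $3\le k\le n+1$, and these $v_k$ are negative. Hence $v_n,v_{n+1},v_{n+2}\le-\sqrt n/C$.

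The true orbit with the new initial data agrees with the modified solution up to $x_{n+2}$. For large $n$ it therefore has $|u_k|=|a_k|\operatorname{tr}Q_k/P_k<1/3$ for $k=n,n+1,n+2$. So it lies in $\mathcal D$.

*Proof of (iii).* Put $h_k=g_k/f_k$. Equation (2.3) gives

$$h_{k+3}=\Big(1+\frac{\beta_k}{\beta_{k+2}}\Big)\frac{h_{k+2}}{J_k},\qquad
J_k=1-\frac{h_{k+2}w_k}{D_k\beta_{k+2}(1-q_k)} .$$

The right side of Eq. (2.4) acquires the factor $J_k(1-q_{k+3})/(1-q_{k+2})$.

The sum $\beta_j+\beta_{j+2}$ is the real part of $(1+\zeta^2)\zeta^je^{i\theta}$. By Birkhoff's theorem, for almost every $\theta$,

$$\Big|\frac{w_k}{\beta_k}\prod_{j\le k-3}\Big(1+\frac{\beta_j}{\beta_{j+2}}\Big)\Big|^{1/k}\longrightarrow\frac{|1+\zeta^2|}{\sigma^{5/2}}
=\Big(\frac{1+\sigma^2+\sigma^4-2\sigma}{\sigma^5}\Big)^{1/2}<0.9 .$$

Recall that $D_k\ge1$. For small $h_*$, induction on $k$ gives $\prod_{j<k}|J_j|\ge\frac12$ and $|q_k|+|J_k-1|\le C(\theta)h_*(0.9)^k$, whatever the size of the amplitudes.

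Every such orbit therefore satisfies Eq. (2.5) with $\Phi_k-\Phi(\theta_k)=O(0.9^k)$, uniformly. Lemma 2 gives the three alternatives.

Let $L>0$ bound $|\Phi_k-\Phi(\theta_k)|$. The orbit diverges upward (respectively downward) if and only if three consecutive differences $x_k-X(\theta_k)$ exceed $2L$ (respectively lie below $-2L$). These conditions are open in $\varepsilon$, and they hold for large and for small $\varepsilon$ respectively. Some intermediate $\varepsilon$ satisfies neither. ∎

### E. Symmetries of the transformation

Shifting an angle $\varphi_j$ by $\pi$ changes the sign of $f_j$, so the eight branches of $\Lambda$ are related by symmetry, as noted in Ref. [8]. At a fixed point the signs run through a cycle of period seven [10]. Here they are also driven by the rotation.

**Theorem 4.** *With the measure of Theorem 2(iv), $\mathcal R$ is ergodic on $\Lambda$, and all its eigenfunctions depend only on $\theta$. Bounded functions of $|a_1|$ therefore have a pure point power spectrum. Bounded odd functions of $a_1$ have a purely continuous one.*

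*Proof.* Encode the signs by $s\in\mathbb F_2^3$. By Eq. (2.4), $\mathcal R$ acts as

$$(\theta,s)\mapsto(\theta+\alpha,\ Bs+\chi(\theta)v),\qquad B(s_1,s_2,s_3)=(s_2,s_3,s_1+s_3).$$

Here $v=(0,0,1)$, and $\chi$ is the indicator of $\cos\theta\cos(\theta+2\alpha)<0$. The characteristic polynomial of $B$ is irreducible. So $B^7=I$, the matrix $I+B^2$ is invertible, and $B$ permutes the seven nonzero vectors cyclically.

For $m\in7\mathbb N$, the map $\mathcal R^m$ translates $s$ by

$$\Sigma_m(\theta)=\sum_{j=0}^{m-1}B^{m-1-j}v\,\chi(\theta+j\alpha).$$

This step function jumps only at the points $\pi/2-j\alpha$, $0\le j\le m+1$. For $2\le j\le m-1$ the jump is $B^{m-1-j}(I+B^2)v$. If $\varpi$ is a nontrivial character of $\mathbb F_2^3$, then $\varpi(\Sigma_m)$ changes sign at four out of any seven consecutive such $j$.

Suppose that an eigenfunction, with eigenvalue $z$, has a nonzero component $h(\theta)\varpi(s)$. Then

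$$h(\theta+m\alpha)\,\varpi(\Sigma_m(\theta))=z^mh(\theta),$$

and $|h|$ is constant. Consequently $\varpi(\Sigma_m)-z^m\to0$ in $L^2$ along any sequence in $7\mathbb N$ with $\|m\alpha/\pi\|\to0$, where $\|\cdot\|$ is the distance to $\mathbb Z$.

We choose such a sequence with the extra property $\|j\alpha/\pi\|\ge c/m$ for $0<j<m$. Let $n_i$ be the denominators of the convergents of $\alpha/\pi$, so that $\|j\alpha/\pi\|>1/(2n_{i+1})$ for $0<j<n_{i+1}$.

- If $n_{i+1}/n_i$ is bounded, take $m=7n_i$.
- Otherwise, use the indices with $n_{i+1}\ge14n_i$. Take $m=n_i$ if $7$ divides $n_i$. If it does not, take the multiple of $7$ among the numbers $n_{i+1}-ln_i$, $0\le l\le6$.

Along this sequence, $\varpi(\Sigma_m)$ has at least $4m/7-O(1)$ sign changes that are mutually separated by $c/m$, and at most four other discontinuities. It thus takes each of the values $\pm1$ on a set whose measure is bounded below. It cannot approach a constant, which is a contradiction.

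So all eigenfunctions depend only on $\theta$, and ergodicity follows from that of the rotation. Odd functions of $a_1$ are orthogonal to all functions of $\theta$, which gives the last claim. ∎

Theorem 4 is the rigorous counterpart of Fig. 5 of Ref. [8], where an amplitude shows a broad spectrum and its modulus shows sharp lines.

## IV. CONCLUSION

For the spiral mean and the scheme of Ref. [10], we have proved that the critical surface of degenerate Hamiltonians with potential perturbations is attracted, for almost every twist direction, by a strange nonchaotic attractor with universal exponents. The attractor persists under a weak dependence of the amplitudes on the actions. The reduction of the Hessian to rank one comes from the monotonicity (2.7) and proceeds at the rate $\sigma^2/\lambda$. It places most weakly nondegenerate twists in the same universality class. It does not hold on all critical orbits, since there is a nondegenerate critical fixed point.

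Two questions remain open. First, we have not shown that the critical orbits with $Q_\infty=0$ form a negligible set. Second, the attractor obtained here is unbounded, because a coupling vanishes exactly at a dense set of angles, whereas the one observed in Refs. [7,8] appears bounded. The terms dropped in approximation b] may round off these singularities. Their effect, and that of the full set of Fourier modes, remains to be controlled.
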